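\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Scale-invariant damping depending on space and time]{Critical exponent for the semilinear wave equation with a scale-invariant damping depending on space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small compactly supported solutions of
\[
u_{tt}-\Delta u+a_0\langle x\rangle^{-\alpha}(1+t)^{-\beta}u_t=|u|^p,\qquad x\in\R^N,\ N\ge2.
\]
Nishihara, Sobajima and Wakasugi conjectured that the critical exponent depends on $a_0$ if $\alpha+\beta=1$, and that it is the Strauss exponent $p_S(N)$ if $\alpha+\beta>1$. For $\alpha+\beta=1$, $-1<\beta\le1$ and every $a_0>0$ we identify the threshold as
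\[
p_c=\max\Big\{p_S(N+a_0),\ 1+\frac2{N-1+\nu_*}\Big\},
\]
where $\nu_*$ is the first eigenvalue of an explicit ordinary differential equation. We prove blow-up for $1<p\le p_c$ and global existence for $p_c<p\le N/(N-2)$. When $0<|\beta|<1$ and $a_0$ is large, $p_c$ is neither a Strauss exponent $p_S(N+a_0)$ nor the parabolic exponent $1+2/(N-\alpha)$. For $\alpha+\beta>1$ and $\beta>-1$ the same statements hold with $p_c=p_S(N)$. For $\beta<-1$ the second conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+c(t,x)u_t=|u|^p,&(t,x)\in(0,\infty)\times\R^N,\\
(u,u_t)(0,x)=\varepsilon(u_0,u_1)(x),&x\in\R^N,
\end{cases}
\end{equation}
where $N\ge2$, $p>1$, $\varepsilon>0$ is small and
\begin{equation}\label{damp}
c(t,x)=a_0\langle x\rangle^{-\alpha}(1+t)^{-\beta},\qquad a_0>0,\quad \langle x\rangle=\sqrt{1+|x|^2}.
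\end{equation}
The data are real and satisfy
\begin{equation}\label{ini}
(u_0,u_1)\in H^1\times L^2,\qquad \operatorname{supp}(u_0,u_1)\subset\{|x|\le R_0\}.
\end{equation}
A solution on $[0,T)$ is a distributional solution in $C([0,T);H^1)\cap C^1([0,T);L^2)$ supported in $\{|x|\le R_0+t\}$. We look for the critical exponent $p_c$. Above $p_c$, small regular data should give global solutions. At and below $p_c$, some data should lead to blow-up however small $\varepsilon$ is.

Two exponents occur in the classical cases. Without damping the threshold is the Strauss exponent $p_S(N)$ (see \cite{Jo,Ta}), where $p_S(n)$ is the positive root of $(n-1)p^2-(n+1)p-2=0$. For constant damping it is the Fujita exponent $1+2/N$ \cite{TY,Zh}. The parabolic value $1+2/(N-\alpha)$ is critical for $\alpha=0$, $|\beta|<1$ \cite{LNZ}, for $0\le\alpha<1$, $\beta=0$ \cite{ITY}, and for $\alpha<0$, $\beta=0$ \cite{NSW}. Nishihara, Sobajima and Wakasugi \cite{NSW} proposed the following picture for general $\alpha$ and $\beta$.

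\medskip\noindent
{\bf Conjecture} (\cite{NSW}).\\
(i) If $\alpha+\beta<1$ and $\beta>-1$, then $p_c=1+2/(N-\alpha)$.\\
(ii) If $\alpha+\beta=1$, then $p_c$ depends on $a_0$.\\
(iii) If $\alpha+\beta>1$, then $p_c=p_S(N)$.
\medskip

Our subject is (ii) and (iii). Work on (ii) has concentrated on two points of the line $\alpha+\beta=1$. At $(\alpha,\beta)=(0,1)$ the expected value is $\max\{p_S(N+a_0),1+2/N\}$. The shift of the dimension was discovered in \cite{DLR}; see \cite{IS1} for blow-up and \cite{Da,LY} for global existence. At $(1,0)$ the expected value is $\max\{p_S(N+a_0),1+2/(N-1)\}$. Blow-up is studied in \cite{IS2,LLTW}. Global existence for large $a_0$ is treated in \cite{So}, and Adamson, Metcalfe and Wang \cite{AMW1} recently reached $p_S(3+a_0)$ for $N=3$, $a_0\le1/7$ and the coefficient $a_0(1+|x|)^{-1}$. At both points the adjoint equation has an explicit positive solution, namely $1+t$ or $1$. For the other points of the line we know of no result on the critical exponent, and of no conjectured formula.

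Concerning (iii), the case $\alpha=0$ is treated in \cite{LT,WY,LW}. For $\beta=0$, blow-up is proved in \cite{LLTW,ITW} and global existence for $N=3$ in \cite{AMW2}. Small damping depending on both variables is considered for $N=1$ in \cite{Wa}.

We work under one of the assumptions
\[
\text{(A)}\quad\alpha+\beta=1,\ \ -1<\beta\le1;\qquad\qquad
\text{(B)}\quad\alpha+\beta>1,\ \ \beta>-1.
\]
Put $\mu=a_0$ in case (A) and $\mu=0$ in case (B), and let
\[
m(z)=\mu z^{-\alpha},\qquad V_\nu(z)=(\beta-\nu)m(z)-\nu(1-\nu),\qquad \bar\nu=\frac{\mu+3-N}2 .
\]
Consider, for $0<z<1$, the equation
\begin{equation}\label{ode}
(1-z^2)\Phi''+\Big(\frac{N-1}z+(2\nu-2-m)z\Big)\Phi'=V_\nu\Phi .
\end{equation}
Let $\nu_*$ be the smallest real $\nu<\bar\nu$ for which \eqref{ode} has a nonzero solution that is bounded at $z=0$ and $C^1$ up to $z=1$. If there is no such $\nu$, put $\nu_*=\bar\nu$. We define
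\begin{equation}\label{pc}
p_c=\max\Big\{p_S(N+\mu),\ 1+\frac2{N-1+\nu_*}\Big\}.
\end{equation}

We first recall the local theory.

\begin{proposition}[{\cite[Proposition 1.1]{NSW}}]\label{lwp}
Assume \eqref{ini} and
\begin{equation}\label{range}
1<p<\infty\quad(N=2),\qquad 1<p\le\frac N{N-2}\quad(N\ge3).
\end{equation}
Then \eqref{dw} has a unique maximal solution. If its lifespan is finite, its $H^1\times L^2$ norm blows up.
\end{proposition}

Our two main theorems decide, for every $p$ in the range \eqref{range}, whether small solutions are global.

\begin{theorem}[Small data global existence]\label{gwp}
Assume {\rm(A)} or {\rm(B)}, and let $p>p_c$ satisfy \eqref{range}. Assume \eqref{ini} and, if $p\ge2$, also $(u_0,u_1)\in H^3\times H^2$. Then \eqref{dw} has a unique global solution for all sufficiently small $\varepsilon>0$.
\end{theorem}

\begin{theorem}[Blow-up]\label{bu}
Assume {\rm(A)} or {\rm(B)}, and let $1<p\le p_c$. Then there are $u_0,u_1\in C_0^\infty(\R^N)$ such that \eqref{dw} has no global solution for any sufficiently small $\varepsilon>0$.
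\end{theorem}

The next proposition describes $p_c$.

\begin{proposition}\label{nu}
In case {\rm(B)}, $p_c=p_S(N)$. In case {\rm(A)} with $0<|\beta|<1$ and $a_0>N-1$, the number $\nu_*$ lies strictly between $0$ and $\beta$, and $|\beta-\nu_*|\le2/a_0$.
\end{proposition}

Some restriction on $\beta$ is necessary in (B). Since $p_S(3)=1+\sqrt2<3$, the following theorem disproves (iii) as stated.

\begin{theorem}\label{cex}
Let $N=3$, $\beta<-1$, $\alpha+\beta>1$ and $1<p<3$. If $u_0=0$ and $0\le u_1\in C_0^\infty$ is not identically zero, then \eqref{dw} has no global solution for any $\varepsilon>0$.
\end{theorem}

\begin{remark}\rm
(i) For $\beta=1$ and $\beta=0$, formula \eqref{pc} gives the two expected values above. There $p_c$ is constant for large $a_0$. For $0<|\beta|<1$ this never happens. By Proposition \ref{nu}, $p_c$ tends to $1+2/(N-\alpha)$ as $a_0\to\infty$, but for large $a_0$ it is strictly above this value if $0<\alpha<1$ and strictly below it if $1<\alpha<2$. In the latter case, increasing the damping can therefore destroy global existence.

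(ii) Theorem \ref{bu} does not need \eqref{range}. In case (A), the range of Theorem \ref{gwp} is nonempty exactly when $a_0>(N-1)(N-4)/N$. So $p_c$ is determined for all $a_0>0$ if $N\le4$, and under this condition on $a_0$ if $N\ge5$. In case (B) it is determined for $N=2,3$.

(iii) We do not prove global existence for $p>N/(N-2)$, and we do not treat the parts $\beta>1$ and $\beta\le-1$ of the line $\alpha+\beta=1$.
\end{remark}

Let us describe the proofs. Under the scaling $(t,x)\mapsto(Rt,Rx)$ the damping tends to a coefficient that is homogeneous of degree $-1$, and the decay inside the light cone is governed by the self-similar solutions of the limiting adjoint equation. A complex leading mode would oscillate and could not serve as a test function. The key step, Lemma \ref{modes}, excludes such modes in every dimension by an identity for the time derivative of the mode. A second order energy estimate and a compactness argument then give the decay of adjoint solutions. The use of higher order energies to isolate finitely many modes is familiar from \cite{Do,War}. Duality with two scaling derivatives transfers this decay to the forward problem. Near the cone we use multipliers of Morawetz and Dafermos--Rodnianski type \cite{DR}, which are also the main tool of \cite{AMW1,AMW2}. This is carried out in Section 2 and Appendix A.

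Section 3 proves blow-up by the test function method of Ikeda and Sobajima \cite{IS3}, with self-similar test functions as in \cite{IS1,IS2}. Here these functions are not explicit, and they have to be corrected near $x=0$. Theorem \ref{cex} is proved in Appendix B.

\section{Small data global existence in the supercritical case}

\subsection{The limiting damping}
We shift the time so that the data are given at $t_0=R_0+1$. Then $c=a_0\langle x\rangle^{-\alpha}(t-R_0)^{-\beta}$, and solutions are supported in $\{\xi\ge1\}$, where
\[
r=|x|,\qquad z=r/t,\qquad \xi=t-r.
\]
We write $\partial=(\partial_t,\nabla)$, $L_\pm=\partial_t\pm\partial_r$, $S=t\partial_t+r\partial_r$, and $\Omega$ for the rotation fields. Let
\[
Pu=\Box u+cu_t,\qquad P^*\phi=\Box\phi-(c\phi)_t,\qquad c_\infty=t^{-1}m(z),
\]
and define $P_\infty^*$ with $c_\infty$ in place of $c$.

There are $\theta\in(0,2)$ and $\delta>0$ such that, for $z\le2$ and all $i,j\ge0$,
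\begin{equation}\label{H}
|(t\partial_t)^j(r\partial_r)^ic|\lesssim c\lesssim t^{-1}z^{-\theta},\qquad
|(t\partial_t)^j(r\partial_r)^i(c-c_\infty)|\lesssim t^{-1-\delta}z^{-\theta}.
\end{equation}
In case (A), take $\delta$ small and $\theta=\alpha+\delta$. In case (B), take $\theta>1-\beta$ and $\delta=\min\{\alpha,\theta\}+\beta-1$. We fix $K\in(1,2)$ close to $1$ and $T_*$ large, so that
\begin{equation}\label{low}
\min\{tc,tc_\infty\}\ge\mu-\tfrac14\qquad(z\le K,\ t\ge T_*).
\end{equation}
Since $\theta<2\le N$, multiplication by $r^{-\theta/2}$ is compact from $H^1$ to $L^2$ on bounded Lipschitz domains, in $x$ or in $(t,x)$. We refer to this as Hardy's inequality.

Finally put
\[
k=\frac{N-1+\mu}2,\qquad\gamma(\nu)=\nu+1-\bar\nu,\qquad\gamma_*=\gamma(\nu_*)\le1,
\]
so that $N-1+\nu=k+\gamma(\nu)$. The inequality $p>p_S(N+\mu)$ is equivalent to $2/(p-1)<k+1/p$. Hence
\begin{equation}\label{crit}
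p>p_c\iff\frac2{p-1}-k<\min\Big\{\gamma_*,\frac1p\Big\}.
\end{equation}

\subsection{Self-similar solutions of the adjoint equation}
Equation \eqref{ode} says that $P_\infty^*(t^\nu\Phi(z))=0$. For real $\nu<\bar\nu$ and $\gamma=\gamma(\nu)$ it reads
\[
(h\Phi')'=\frac{hV_\nu}{1-z^2}\Phi,\qquad
h=z^{N-1}(1-z^2)^{1-\gamma}\exp\Big(-\int_0^z\frac{(m(s)-\mu)s}{1-s^2}\,ds\Big).
\]
The exponential factor is bounded above and below. The solutions bounded at $0$ are the multiples of a solution $\Phi^0_\nu$ with $\Phi^0_\nu(0)=1$, obtained from the Volterra equation. It satisfies $(z\partial_z)^j\Phi_\nu^0=O(z^{2-\theta})$ for $j\ge1$.

The point $z=1$ is regular singular, with exponents $0$ and $\gamma$. If $\re\gamma<1$, the solutions that are $C^1$ up to $z=1$, from either side, are therefore the multiples of an analytic solution $\Phi^1_\nu$ with $\Phi_\nu^1(1)=1$. Both $\Phi^0_\nu$ and $\Phi^1_\nu$ depend continuously on $\nu$, and so does their Wronskian
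\begin{equation}\label{M}
M(\nu)=h\big((\Phi^0_\nu)'\Phi^1_\nu-\Phi^0_\nu(\Phi^1_\nu)'\big)=\int_0^1\frac{hV_\nu\Phi^0_\nu}{1-z^2}\,dz .
\end{equation}
The second expression is obtained by letting $z\to1$. If $\nu_*<\bar\nu$, then $\nu_*$ is the first zero of $M$.

\begin{lemma}\label{pos}
For $\nu<\nu_*$ we have $M(\nu)>0$, $\Phi^0_\nu>0$ on $[0,1)$ and $\Phi^1_\nu>0$ on $(0,1]$. If in addition $\gamma(\nu)>0$, then $\Phi^0_\nu\approx1$ on $[0,1)$ and $|(\Phi^0_\nu)'|\lesssim(1-z)^{\gamma-1}$ on $[\frac12,1)$. If $\nu_*<\bar\nu$, then $\Phi^0_{\nu_*}$ is analytic across $z=1$ and positive on $[0,1]$.
\end{lemma}

\begin{proof}
If $V_\nu>0$, which holds for $\nu<\min\{0,\beta\}$, the Volterra equations show that $\Phi^0_\nu$, $\Phi^1_\nu$ and $M$ are positive. By continuity, $M>0$ on $(-\infty,\nu_*)$.

Positivity of the two functions is a closed condition in $\nu$, because a nonnegative solution has no interior zero. It is also open in $(-\infty,\nu_*)$. Indeed, it persists for $\Phi^0_\nu$ on $[0,\frac12]$ and for $\Phi^1_\nu$ on $[\frac12,1]$, and it extends to the other halves by
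\begin{equation}\label{ratio}
\Big(\frac{\Phi^0_\nu}{\Phi^1_\nu}\Big)'=\frac M{h(\Phi^1_\nu)^2},\qquad
\Big(\frac{\Phi^1_\nu}{\Phi^0_\nu}\Big)'=-\frac M{h(\Phi^0_\nu)^2}.
\end{equation}
The first formula also gives the bounds for $\gamma>0$. At $\nu=\nu_*<\bar\nu$ the two solutions are positive and proportional.
\end{proof}

If $\nu_*<\bar\nu$, we take $K$ so close to $1$ that $\Phi^0_{\nu_*}>0$ on $[0,K]$. Let $\sigma=\max\{\beta,0\}$ in case (A) and $\sigma=0$ in case (B). Since $V_\sigma\le0$, Lemma \ref{pos} and \eqref{M} give
\begin{equation}\label{nub}
\min\{0,\beta,\bar\nu\}\le\nu_*\le\sigma\le1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{nu}]
In case (B), $\nu_*=\min\{0,\bar\nu\}$. Thus $\gamma_*=\min\{\frac{N-1}2,1\}>1/p_S(N)$, and $p_c=p_S(N)$.

In case (A) with $0<|\beta|<1$ and $a_0>N-1$ we have $\bar\nu>1$. Moreover $V_\nu>0$ for $\nu\le\min\{0,\beta\}$, and $V_\sigma<0$. So $\nu_*$ lies strictly between $0$ and $\beta$. By \eqref{M}, $(\beta-\nu_*)\bar m=\nu_*(1-\nu_*)$, where $\bar m\ge a_0$ is a weighted mean of $m$. This gives the last claim.
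\end{proof}

We now show that no self-similar solution, complex or nonradial, has degree below $\nu_*$.

\begin{lemma}\label{modes}
Let $\nu\in\mathbb C$, and let $\phi\ne0$ be homogeneous of degree $\nu$ in $\{r<Kt\}$. Suppose that $\phi,\phi_t\in H^1_{\rm loc}$ and $P_\infty^*\phi=0$. Then $\re\nu\ge\nu_*$.
\end{lemma}

\begin{proof}
Suppose that $\re\nu<\nu_*$, so that $\gamma_1:=\re\gamma(\nu)<1$. After a projection we may assume that $\phi=t^\nu\Phi(z)\mathcal Y$, where $\mathcal Y$ is a spherical harmonic with eigenvalue $\Lambda\ge0$. Then $\Phi$ solves \eqref{ode} with $V_\nu+\Lambda z^{-2}$ in place of $V_\nu$. Since $\phi_t\in H^1_{\rm loc}$, the function $\Phi$ is $C^1$ near $z=1$. Hence it is analytic there, and we may normalize $\Phi(1)=1$.

Let $\nu$ be real. The quotient $w=\Phi/\Phi^1_\nu$ satisfies
\[
\big(h(\Phi^1_\nu)^2w'\big)'=\frac{\Lambda h(\Phi^1_\nu)^2}{z^2(1-z^2)}\,w,\qquad w(1)=1,\qquad (hw')(1)=0.
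\]
Thus $w\ge1$ on $(0,1)$. By \eqref{ratio}, $\Phi\ge\Phi^1_\nu\gtrsim\int_z^{1/2}s^{1-N}ds$ near $0$. This contradicts $\phi\in H^1_{\rm loc}$.

Now let $\tau=\im\nu\ne0$. Put $\psi=t^{-\sigma}\phi$ and $\chi=\psi_t$. With
\[
\tilde c=c_\infty-\frac{2\sigma}t,\qquad q=\frac{\sigma(1-\sigma)}{t^2}+\frac{\sigma-\beta}t\,c_\infty,
\]
we have
\begin{equation}\label{pair}
\Box\psi-\tilde c\psi_t-q\psi=0,\qquad
\Box\chi-\tilde c\chi_t-(q+\tilde c_t)\chi+t^{-3}n\psi=0,
\end{equation}
where
\[
n=-t^3q_t=2\sigma(1-\sigma)+(\sigma-\beta)(1+\beta)m(z).
\]
By the choice of $\sigma$, the function $n$ is nonnegative and nonincreasing in $z$.

Write $t=e^s\cosh\rho$ and $r=e^s\sinh\rho$, so that $z=\tanh\rho$. Put $\tilde\nu=\nu-\sigma$, $\tilde m=m-2\sigma$ and
\[
W(\rho)=(\sinh\rho)^{N-1}\exp\Big(-\int_0^\rho\tilde m\tanh\rho'\,d\rho'\Big).
\]
In these coordinates,
\[
e^{2s}(\Box-\tilde c\,\partial_t)=\partial_s^2+(N-1-\tilde m)\partial_s-W^{-1}\partial_\rho W\partial_\rho-(\sinh\rho)^{-2}\Delta_{\mathbb S^{N-1}} .
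\]
Moreover $\psi=e^{\tilde\nu s}f(\rho)\mathcal Y$ and $\chi=e^{(\tilde\nu-1)s}g(\rho)\mathcal Y$, where
\[
g=\tilde\nu f\cosh\rho-f'\sinh\rho.
\]
As $\rho\to\infty$, the analyticity of $\Phi$ at $1$ gives
\[
W|f|^2=O(e^{2\gamma_1\rho}),\qquad W(|g|^2+|g'|^2)=O(e^{2(\gamma_1-1)\rho}).
\]
As $\rho\to0$, the function $\Phi$ is a multiple of the solution regular at the origin. So $f$ and $g$ are bounded, and $\rho f'$ and $\rho g'$ tend to $0$.

Let $d=m-\mu$, which is nonnegative for $z\le1$. Multiply the equations \eqref{pair} by $W\bar f$ and $W\bar g$ respectively, and take imaginary parts. All real potentials drop out, and we find
\begin{align*}
(W\im\bar ff')'&=\tau(2\gamma_1-d)W|f|^2,\\
(W\im\bar gg')'&=\tau(2\gamma_1-2-d)W|g|^2+nW\sech^3\!\rho\ \im\bar gf .
\end{align*}
Here $\im\bar gf=-\tau|f|^2\cosh\rho+\sinh\rho\,\im\bar ff'$. Integrate the second identity over $(0,\infty)$, insert the integrated first identity, and apply Fubini's theorem. This yields
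\begin{equation}\label{key}
\int_0^\infty\Big\{(2-2\gamma_1+d)|g|^2+\big(n\sech^2\!\rho-(2\gamma_1-d)n_1\big)|f|^2\Big\}W\,d\rho=0,
\end{equation}
where $n_1(\rho)=\int_\rho^\infty n\sech^3\!\rho'\sinh\rho'\,d\rho'$.

Since $n$ is nonincreasing, $0\le n_1\le\frac12n\sech^2\!\rho$. As $\gamma_1<1$, both terms in \eqref{key} are nonnegative, and so $g=0$. Then $\psi$ is a multiple of $r^{\tilde\nu}\mathcal Y$. Letting $r\to0$ in \eqref{pair} gives $\tilde\nu(\tilde\nu+N-2)=\Lambda$. The roots of this equation are real, which is a contradiction.
\end{proof}

\subsection{Energy estimates for the adjoint equation}
Let $D_j=\{2^{j-1}<t<2^j,\ r<Kt\}$ and $\|f\|_j=2^{-j(N+1)/2}\|f\|_{L^2(D_j)}$. We consider solutions of $P^*\phi=G$ with $\phi,\phi_t\in H^1$ and $c^{1/2}\phi_{tt}\in L^2$ on bounded time intervals, and we set
\begin{align*}
e_j&=\big\|(1+tc)^{1/2}(|\phi|+t|\phi_t|)\big\|_j,\qquad g_j=\|t^2G\|_j+\|t^3G_t\|_j,\\
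E_j&=e_j+\|t\nabla\phi\|_j+\|t^2\nabla\phi_t\|_j+\big\|(1+tc)^{1/2}t^2\phi_{tt}\big\|_j .
\end{align*}

\begin{lemma}\label{en}
Let $\nu_1=\bar\nu+\frac14$. If $P^*\phi=G$ for $T_*\le2^{j-1}<t<2^J$ and $r<Kt$, where $j<J$, then
\begin{align}
E_{J-1}&\lesssim E_J+g_{J-1}+g_J,\label{crude}\\
E_j&\lesssim2^{\nu_1(j-J)}E_J+\sum_{i=j}^J2^{\nu_1(j-i)}(e_i+g_i).\label{LY}
\end{align}
The same holds for $c_\infty$ in place of $c$, without the restriction $2^{j-1}\ge T_*$.
\end{lemma}

\begin{proof}
The computation below is justified by mollification in $t$. The function $\chi=\phi_t$ solves $\Box\chi-c\chi_t=2c_t\chi+c_{tt}\phi+G_t$. Put $\mu'=\mu-\frac12$, $w=t^{-\mu'/2}\chi$ and $\hat c=c+1/t$. By \eqref{low}, $c-\mu'/t\gtrsim\hat c$. By \eqref{H},
\[
|\Box w-(c-\mu'/t)w_t|\lesssim t^{-\mu'/2}\big(\hat c\,t^{-2}(|\phi|+t|\phi_t|)+|G_t|\big).
\]
Multiply by $\bar w_t$ and integrate over $\{r<Kt\}$. The flux through $r=Kt$ is nonnegative because $K>1$. Hence
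\begin{equation}\label{ei}
\frac d{dt}\int|\partial w|^2\ge\frac1C\int\hat c\,|w_t|^2-Ct^{-\mu'}\int\big(\hat c\,t^{-4}(|\phi|+t|\phi_t|)^2+t|G_t|^2\big).
\end{equation}
By Hardy's inequality, the terms containing $\phi$ are controlled by the $H^1$ norms of $\phi$ and $\chi$. Together with $\phi_t=\chi$ and Gronwall's inequality, run backward in time, this gives \eqref{crude}.

Next, integrate \eqref{ei} from a time in the $j$-th layer to a time in the $J$-th layer, and average over the latter. Since $2\nu_1=4+\mu'-N$, we obtain \eqref{LY} for all terms of $E_j$ except $\|t\nabla\phi\|_j$. For that term write
\[
\nabla\phi(t,x)=\nabla\phi(t',x)-\int_t^{t'}\nabla\chi,\qquad \tfrac32\,2^j<t'<2^{j+1}.
\]
Here $r\le\frac23Kt'$. On this smaller ball, Caccioppoli's inequality for $\Delta\phi=\phi_{tt}-(c\phi)_t-G$ bounds $t\nabla\phi$ by $\|t^2\phi_{tt}\|_{j+1}+e_{j+1}+g_{j+1}$.
\end{proof}

\begin{proposition}\label{adj}
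Let $\nu<\nu_*$. There is $T_\nu$ with the following property. If $P^*\phi=G$ in $\{r<Kt\}$ and $\phi$ vanishes for large $t$, then
\[
E_j\lesssim\sum_{i\ge j}2^{\nu(j-i)}g_i\qquad(2^j\ge T_\nu).
\]
\end{proposition}

\begin{proof}
\emph{The limiting equation.} Let $\mathcal S$ be the space of complex solutions of $P_\infty^*\phi=0$ in $\{0<t<1,\ r<Kt\}$ that have the above regularity away from $t=0$. By \eqref{crude}, it is a Banach space with norm $E_0$, and the dilation $U\phi=\phi(\cdot/2)$ is bounded on it. We have $E_0(U^n\phi)=E_{-n}(\phi)$.

By Hardy's inequality, each $e_i$ with $i\le0$ is a compact seminorm on $\mathcal S$. So \eqref{LY} shows that the measure of noncompactness of $U^n$ is $O(2^{-\nu_1n})$. We use Nussbaum's theorem \cite{Nu}: the essential spectral radius of a bounded operator is the limit of the $n$-th roots of the measures of noncompactness of its powers, and every spectral point of larger modulus is an eigenvalue of finite multiplicity.

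Suppose that the spectral radius of $U$ exceeds $2^{-\nu_*}$. Since $\nu_*<\nu_1$, there is then a finite-dimensional eigenspace for an eigenvalue of modulus greater than $2^{-\nu_*}$. The dilations $\phi(s\,\cdot)$, $0<s\le1$, form a continuous semigroup on this space, so they have a common eigenvector. It is homogeneous, and the real part of its degree is less than $\nu_*$. This contradicts Lemma \ref{modes}. Fixing $\nu'\in(\nu,\nu_*)$, we conclude that
\begin{equation}\label{lim}
E_{-n}(\phi)\lesssim2^{-\nu'n}E_0(\phi),\qquad\phi\in\mathcal S .
\end{equation}

\emph{The actual equation.} Take solutions $\phi_J$ of $P^*\phi_J=0$ on $\{T_*<t<2^J\}$ with $E_J(\phi_J)=1$, where $J\to\infty$, and rescale them by $2^J$. By \eqref{crude} and \eqref{H}, a subsequence converges weakly on every layer to some $\phi\in\mathcal S$ with $E_0(\phi)\le1$. By Hardy's inequality, $e_{J-i}(\phi_J)\to e_{-i}(\phi)$. Thus \eqref{LY} and \eqref{lim} give
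\[
\limsup_{J\to\infty}E_{J-n}(\phi_J)\lesssim2^{-\nu_1n}+\sum_{i=0}^n2^{-\nu_1(n-i)}2^{-\nu'i}\lesssim2^{-\nu'n},
\]
with constants independent of $n$ and of the sequence. Fix $n$ large. Then, for all large $J$, every solution of the homogeneous equation satisfies $E_{J-n}\le2^{-\nu n}E_J$. Iteration and \eqref{crude} give $E_j\lesssim2^{\nu(j-J)}E_J$ for $T_\nu\le2^j\le2^J$.

Finally, split $G$ by a smooth dyadic partition of unity in $t$. For each piece, use \eqref{crude} on the layers next to its support and the last estimate on the earlier ones.
\end{proof}

\subsection{Weighted energy estimates}
Fix numbers with
\begin{equation}\label{par}
\gamma<\gamma_*,\qquad\max\{\gamma,0\}<\omega<\omega'<1,\qquad\omega\le\tfrac12\ \text{ if }N=2,
\end{equation}
and let $\lambda=k+\gamma$. For functions on $[t_0,T]\times\R^N$ supported in $\{\xi\ge1\}$, define
\begin{align*}
\|u\|_X&=\sup_t t^{\lambda-\frac N2}\Big\|\big(\tfrac\xi t\big)^{\omega-\frac12}(|u|+\xi|\partial u|)+\big(\tfrac\xi t\big)^{(\omega-\frac12)_+}|\Omega u|\Big\|_{L^2(\R^N)},\\
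\|F\|_Y&=\sup_t t^{\lambda+2-\frac N2}\Big\|\big(\tfrac\xi t\big)^{\omega'-\frac12}F\Big\|_{L^2(\R^N)} .
\end{align*}

\begin{proposition}\label{lin}
Every energy solution of $Pu=F$ supported in $\{\xi\ge1\}$ satisfies
\[
\|u\|_X\le C\big(\|(u,u_t)(t_0)\|_{H^1\times L^2}+\|F\|_Y\big),
\]
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
The left-hand side is finite. By a cutoff in time and the usual energy inequality, we may assume that $u=0$ for $t\le T_0$, where $T_0$ is a large constant to be chosen last. For $0<\kappa<\frac14$ let
\[
\|u\|_\kappa=\sup_tt^{\lambda-N/2}\big\||u|+t|\partial u|\big\|_{L^2(r\le(1-\kappa)t)} .
\]

\emph{Step 1: the region near the cone.} Let $c_0(t)$ be the value of $c$ at $r=t$, and let $A=\exp(\frac12\int_{t_0}^tc_0)$. By \eqref{H}, $A\approx t^{\mu/2}$, and $|c-c_0|\lesssim\xi t^{-2}$ for $\frac12\le z\le1$. Hence, in this region,
\[
|\Box(Au)|\lesssim t^{\mu/2}\big(|F|+t^{-2}(|u|+\xi|\partial u|)\big).
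\]
Take $\zeta(z)$ equal to $1$ for $z\ge1-\kappa$ and to $0$ for $z\le1-2\kappa$. Applying Lemma \ref{free} to $A\zeta u$ gives
\[
\|u\|_X\le C\|F\|_Y+C\kappa^{\omega'-\omega}\|u\|_X+C_\kappa\|u\|_\kappa .
\]
We fix $\kappa$ small and obtain
\begin{equation}\label{far}
\|u\|_X\lesssim\|F\|_Y+\|u\|_\kappa .
\end{equation}

\emph{Step 2: duality.} Let $t_1\le T$, and put
\[
\Sigma=\{t_1/2<t<t_1,\ r<(1-\kappa/4)t\},\qquad \mathcal A=\|F\|_Y+T_0^{-\delta/2}\|u\|_X .
\]
For $G\in C_0^\infty(\Sigma)$ let $\|G\|_*=t_1^{-(N+1)/2}\big\||G|+t_1|\partial G|\big\|_{L^2}$. We claim that
\begin{equation}\label{dual}
\Big|\iint uG\Big|+\Big|\iint u\,(S+2)^2G\Big|\lesssim t_1^{N+1-\lambda}\mathcal A\,\|G\|_* .
\end{equation}

Let $\phi$ be the smooth solution of $P^*\phi=G$ that vanishes for $t\ge t_1$. Put $c_i=t^{-1}S^i(tc)$. Since $S$ commutes with $t^2\Box$,
\[
(S+2)^2G=P^*S^2\phi-\partial_t(2c_1S\phi+c_2\phi).
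\]
Therefore
\begin{equation}\label{pairing}
\iint uG=\iint F\phi,\qquad
\iint u(S+2)^2G=\iint FS^2\phi-\iint u\,\partial_t(2c_1S\phi+c_2\phi).
\end{equation}
Let $\nu=\lambda-N+1$, which is less than $\nu_*$, and fix $\nu'\in(\nu,\nu_*)$. For $T_0$ large, Proposition \ref{adj} gives, on all layers that meet the supports,
\[
\tilde E_j:=\sum_{|i-j|\le1}\big(E_i+g_i+\|t^3\nabla G\|_i\big)\lesssim(2^j/t_1)^{\nu'}t_1^2\|G\|_* .
\]
Put $Z=|\phi|+|S\phi|+|S^2\phi|+t|\phi_t|+t|\partial_tS\phi|$. We show that
\begin{equation}\label{Z}
\big\|(\xi/t)^{\frac12-\omega'}Z\,\mathbf 1_{\xi>0}\big\|_j\lesssim\tilde E_j .
\end{equation}

After rescaling we may take $j=0$. Then $Z\lesssim|\phi|+|\partial\phi|+|S\phi_t|+r|S\nabla\phi|$. Since $r^2c\lesssim1$, the interior $H^2$ estimate applied to $r^2\phi$ bounds $r^2\nabla^2\phi$ in $L^2(z\le K')$ by $\tilde E_0$, for every $K'<K$. This bounds $Z$ in $L^2(z\le1)$.

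Near $z=1$ we use $2S=(t+r)L_++\xi L_-$, which gives
\[
Z\lesssim|\phi|+|\partial\phi|+|L_+\partial\phi|+\xi|\partial^2\phi|.
\]
The traces of $\phi$ and $\partial\phi$ on each cone $\xi=\mathrm{const}$ are bounded in $L^2$ by $\tilde E_0$. The same holds for $L_+\partial\phi$. To see this, let $\zeta$ be a space-time cutoff supported in $\{\frac14<t<2,\ \frac14<z<K\}$. Then $\|\Box(\zeta\partial\phi)\|_{L^2}\lesssim\tilde E_0$, and the energy identity bounds the flux of $\zeta\partial\phi$ through these cones. Thus $\iint_{D_0\cap\{0<\xi<U\}}Z^2\lesssim U\tilde E_0^2$ for $U\le1$. Since $\omega'<1$, this proves \eqref{Z}.

By \eqref{Z}, the terms containing $F$ in \eqref{pairing} contribute $O(2^{-j\nu}\tilde E_j\|F\|_Y)$ on $D_j$. For the last term, note that $S(tc_\infty)=0$. Hence \eqref{H} gives
\[
|c_i|+t|\partial_tc_i|\lesssim\min\{c,\,t^{-1-\delta}z^{-\theta}\},\qquad i=1,2.
\]
So $|\partial_t(2c_1S\phi+c_2\phi)|\lesssim t^{-2-\delta}Z$ for $z\ge\frac12$, and we use $\|t^{-2}u\|_Y\lesssim\|u\|_X$. For $z\le\frac12$ the same quantity is at most a constant times
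\[
t^{-2-\delta/2}z^{-\theta/2}\Big((tc)^{1/2}(|\phi|+t|\phi_t|+t^2|\phi_{tt}|)+t|\nabla\phi|+t^2|\nabla\phi_t|\Big),
\]
and we apply Hardy's inequality to $u$. Altogether, $D_j$ contributes $O(2^{-j\nu}\tilde E_j\mathcal A)$. Summing over $2^j\lesssim t_1$ proves \eqref{dual}.

\emph{Step 3: the interior.} Rescale $(t,x)$ by $t_1$ and multiply $u$ by $t_1^\lambda$, keeping the notation $\|u\|_X$ and $\mathcal A$ for the original quantities. Then $\|u\|_{H^1(\Sigma)}\lesssim\|u\|_X$. Take $\eta,\tilde\eta\in C_0^\infty(\Sigma)$ such that $\eta=1$ on
\[
\Sigma''=\{1-\kappa/8\le t\le1-\kappa/16,\ r\le(1-\kappa/2)t\}
\]
and $\tilde\eta=1$ on a smooth neighborhood $\Sigma'$ of $\operatorname{supp}\eta$. After one integration by parts, \eqref{dual} extends by density to $G=\tilde\eta^2u$ and $G=\eta^2u$. These two choices give
\[
\|u\|_{L^2(\Sigma')}^2\lesssim\mathcal A\|u\|_X,\qquad
\|\eta Su\|_{L^2}^2\lesssim\big(\mathcal A+\|u\|_{L^2(\Sigma')}\big)\|u\|_X .
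\]
Multiplying $Pu=F$ by $\eta^2u$ gives
\[
\iint\eta^2(|\nabla u|^2-u_t^2)\lesssim\mathcal A^2+\|z^{-\theta/2}u\|^2_{L^2(\Sigma')} .
\]
On $\Sigma$ we have $|u_t|\le2|Su|+(1-\kappa/4)|\nabla u|$. Also, compactness in Hardy's inequality gives $\|z^{-\theta/2}u\|_{L^2(\Sigma')}\le\kappa'\|u\|_{H^1(\Sigma')}+C_{\kappa'}\|u\|_{L^2(\Sigma')}$ for every $\kappa'>0$. Combining these estimates, we get
\[
\|u\|_{H^1(\Sigma'')}\le\kappa'\|u\|_X+C_{\kappa'}\mathcal A\qquad\text{for every }\kappa'>0.
\]
The ball $\{t=1,\ r\le1-\kappa\}$ lies in the domain of determinacy of each time slice of $\Sigma''$. Since $c\ge0$, the local energy inequality gives a bound of the same form for $\|u\|_\kappa$. Insert this in \eqref{far}, choose $\kappa'$ small, and then choose $T_0$ large.
\end{proof}

\subsection{Nonlinear estimates and proof of Theorem \ref{gwp}}
Let $\lambda=2/(p-1)$ and $\gamma=\lambda-k$. By \eqref{crit}, $\gamma<\min\{\gamma_*,1/p\}$. Choose $\omega\in(\max\{\gamma,0\},1/p)$, with $\omega\ge\frac12$ if $p<2$, and choose $\omega'\in(p\omega,1)$. If $N=2$, then $p>2$ by \eqref{nub}. So \eqref{par} holds.

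Suppose first that $p<2$. At time $t$, cover $\{\xi\ge1\}$ by the ball $\{r\le t/2\}$ and the shells $\{U\le\xi\le2U\}$, where $U=2^{-n}t$ and $n\ge2$. On a shell, the root mean square of $|u|+U|\partial_ru|+|\Omega u|$ is $O(t^{-\lambda}(t/U)^\omega\|u\|_X)$. By \eqref{range}, $H^1\subset L^{2p}$ on $[1,2]\times\mathbb S^{N-1}$. Hence the root mean square of $|u|^p$ on the shell is $O(t^{-\lambda p}(t/U)^{p\omega}\|u\|_X^p)$. The ball is treated in the same way. Since $\lambda p=\lambda+2$ and $p\omega<\omega'$, summation over $U$ gives
\begin{equation}\label{nl}
\big\||u|^p\big\|_Y\lesssim\|u\|_X^p .
\end{equation}

Suppose next that $p\ge2$, so that $N\le4$. Then $H^2(\mathbb S^{N-1})\subset L^\infty\cap W^{1,4}$. With $f(t,r)=\|u(t,r\,\cdot)\|_{H^2(\mathbb S^{N-1})}$, the chain rule gives
\[
\sum_{|a|\le2}\big\|\Omega^a|u|^p(t,r\,\cdot)\big\|_{L^2(\mathbb S^{N-1})}\lesssim f^p .
\]
The previous argument applies to the radial function $f$ without the condition $\omega\ge\frac12$, because $\Omega f=0$. So \eqref{nl} holds for the norms $\sum_{|a|\le2}\|\Omega^a\cdot\|_X$ and $\sum_{|a|\le2}\|\Omega^a\cdot\|_Y$. Proposition \ref{lin} also holds for these norms, since $\Omega$ commutes with $P$.

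In both cases, for small $\varepsilon$ the Picard iterates of \eqref{dw} are bounded by $C\varepsilon$ in the relevant norm, uniformly in $T$. By \eqref{range}, $u\mapsto|u|^p$ is Lipschitz from bounded sets of $H^1$ to $L^2$. So the iterates converge in the energy norm on every finite interval. Their limit is a global solution, and it is unique by Proposition \ref{lwp}. \qed

\section{Blow-up in the subcritical and the critical case}

Let $1<p\le p_c$ and $p'=p/(p-1)$. We distinguish two cases.
\begin{itemize}
\item[(F)] $\gamma_*\le1/p$. We put $\nu=\nu_*$ and $b=1$. Note that $\nu_*<\bar\nu$.
\item[(S)] $\gamma_*>1/p$. We define $\nu<\nu_*$ by $\gamma(\nu)=1/p$, and put $b=(\xi/t)^{-1/p'}$.
\end{itemize}
In both cases, \eqref{crit} gives
\begin{equation}\label{vs}
\varsigma:=\frac2{p-1}-(N-1+\nu)=2p'-(N+1+\nu)\ge0 .
\end{equation}

\subsection{Construction of test functions}
For a radial function $f$ we write $f\in\cO(w)$ if $|(t\partial_t)^jf|\le C_jw$ for all $j\ge0$. The weight $z^{-\theta}$ in \eqref{H} need not belong to $L^{p'}$. The following lemma removes it from the error terms.

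\begin{lemma}\label{corr}
Let $w=w(t)>0$, $0<\kappa<\frac14$, and $f\in\cO(t^{-2}z^{-\theta}w)$ for $z\le\frac12$. Then there is a radial function $f^\sharp$, supported in $\{z\le2\kappa\}$, such that
\[
f^\sharp\in\cO(\kappa^{2-\theta}w),\qquad f+P^*f^\sharp\in\cO(t^{-2}w)\quad(z\le\tfrac12).
\]
The constants in the first bound do not depend on $\kappa$. The function $f^\sharp$ vanishes on every time interval on which $f$ does.
\end{lemma}

\begin{proof}
Let $\mathcal Df=f_{tt}-(cf)_t$ and $\mathcal Gf=\int_0^rs^{1-N}\int_0^s\rho^{N-1}f(t,\rho)\,d\rho\,ds$. Then $P^*=\mathcal D-\Delta$ and $\Delta\mathcal Gf=f$. For $a\ge0$, the operator $\mathcal G$ maps $\cO(t^{-2}z^{a-\theta}w)$ to $\cO(z^{a+2-\theta}w)$, and $\mathcal D$ maps $\cO(z^aw)$ to $\cO(t^{-2}z^{a-\theta}w)$. The sum $v=\sum_{i<n}(\mathcal{GD})^i\mathcal Gf$ satisfies
\[
f+P^*v=(\mathcal{DG})^nf\in\cO\big(t^{-2}z^{n(2-\theta)-\theta}w\big).
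\]
Take $n\ge\theta/(2-\theta)$ and $f^\sharp=\zeta(z/\kappa)v$, where $\zeta$ is a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2]$.
\end{proof}

\begin{lemma}\label{test}
There are $T_1$ and a radial function $\phi$ such that, for $t\ge T_1$ and $r<t$,
\[
\phi\approx t^\nu,\qquad|\phi_t|\lesssim t^{\nu-1}b,\qquad\phi\in\cO(t^\nu)\ \text{ in }\{z\le\tfrac12\}.
\]
In case {\rm(S)}, $|P^*\phi|\lesssim t^{\nu-2-\delta}b$ there. In case {\rm(F)}, $\phi$ is a solution of $P^*\phi=0$ with locally finite energy on the whole half-space $\{t\ge t_0\}$, and it can be chosen independently of $R_0$.
\end{lemma}

\begin{proof}
Let $\phi_\infty=t^\nu\Phi^0_\nu(z)$. By \eqref{H},
\[
f:=P^*\phi_\infty=\partial_t\big((c_\infty-c)\phi_\infty\big)\in\cO(t^{\nu-2-\delta}z^{-\theta})\qquad(z\le\tfrac12).
\]
Apply Lemma \ref{corr} with $w=t^{\nu-\delta}$. In case (S), the function $\phi=\phi_\infty+f^\sharp$ has the required properties by Lemma \ref{pos}.

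In case (F), $\phi_\infty\approx t^\nu$ for $z\le K$, and $G=P^*(\phi_\infty+f^\sharp)\in\cO(t^{\nu-2-\delta})$ there. Solve $P^*\phi_1=-G$ backward, with $G$ cut off smoothly at a large time. Proposition \ref{adj}, with an exponent in $(\nu_*-\delta,\nu_*)$, gives $E_j(\phi_1)\lesssim2^{(\nu-\delta)j}$ uniformly in the cutoff.

The proof of \eqref{ei} applies also to $\chi=\partial_t^n\phi_1$. It yields
\begin{multline*}
\|t^{n+1}\nabla\partial_t^n\phi_1\|_j+\|(1+tc)^{1/2}t^{n+1}\partial_t^{n+1}\phi_1\|_j\\
\lesssim\sum_{i\ge j}2^{\nu_1(j-i)}\Big(\sum_{l\le n}\|(1+tc)^{1/2}t^l\partial_t^l\phi_1\|_i+2^{(\nu-\delta)i}\Big).
\end{multline*}
By induction on $n$, the left-hand side is $O(2^{(\nu-\delta)j})$. We remove the cutoff by passing to a weak limit.

After rescaling to $t\approx1$ and dividing by $2^{(\nu-\delta)j}$, all $\partial_t^n\phi_1$ are thus bounded in $L^\infty_tH^1_x$. Being radial, they are bounded away from $r=0$. Near $r=0$ we have
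\[
|\Delta\partial_t^n\phi_1|\lesssim1+r^{-\theta}\sum_{l\le n+2}|\partial_t^l\phi_1|,
\]
and $r^{-\theta}\in L^q_{\rm loc}$ for some $q>N/2$. Finitely many applications of the interior $L^s$ estimates for $\Delta$ show that they are bounded there too. Hence $\phi_1\in\cO(t^{\nu-\delta})$.

Now $\phi=\phi_\infty+f^\sharp+\phi_1$ solves $P^*\phi=0$ for $z<K$ and large $t$. Solve backward from the balls $\{t=T,\ r<KT\}$ and let $T\to\infty$. Since $K>1$, this extends $\phi$ to the half-space. A further translation of time does not affect the stated bounds, so one function serves for all $R_0$.
\end{proof}

\subsection{A lower bound near the front}
In case (S) we need the following estimate. It uses the positivity of spherical means near the front, an idea that goes back to John \cite{Jo}.

\begin{lemma}\label{front}
Let $u_0=0$ and $0\le u_1\not\equiv0$, and let $R_0$ be the smallest radius allowed in \eqref{ini}. Then a global solution satisfies $\int|u(t)|^pdx\gtrsim\varepsilon^pt^{N-1-kp}$ for large $t$.
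\end{lemma}

\begin{proof}
Let $\psi=r^{(N-1)/2}\bar u$, where $\bar u$ is the spherical mean of $u$. Consider the strip $1\le\xi\le1+\kappa$ with $\kappa<R_0/2$. There
\[
(L_++c/2)(L_-+c/2)\psi=\mathcal F+Q\psi,\qquad\mathcal F\ge0,\quad|Q|\lesssim t^{-2}.
\]
Integrate along outgoing characteristics from $t=t_0$. Then integrate along incoming ones from $\{t=t_0\}\cup\{\xi=1\}$, where $\psi=0$. By \eqref{H}, the integrating factor between times $t'$ and $t$ is comparable to $(t'/t)^{\mu/2}$.

For a point $\mathsf p$ of the strip, let $\triangle(\mathsf p)$ be the part of its backward characteristic triangle that lies in the strip. Then $\Psi=t^{\mu/2}\psi$ satisfies $\Psi=\Psi_0+\mathcal K\Psi$, where
\begin{gather*}
\Psi_0(\mathsf p)\approx\Theta(\mathsf p):=\int_{\triangle(\mathsf p)\cap\{t=t_0\}}\psi_t\,dr+\iint_{\triangle(\mathsf p)}t^{\mu/2}\mathcal F,\\
|\mathcal K\Psi(\mathsf p)|\lesssim\iint_{\triangle(\mathsf p)}t^{-2}|\Psi| .
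\end{gather*}
The constants are independent of $\kappa$. On $\triangle(\mathsf p)$ we have $0\le\Theta\le\Theta(\mathsf p)$, and $\iint_{\triangle(\mathsf p)}t^{-2}\lesssim\kappa$. For small $\kappa$, the Neumann series therefore gives $\Psi\gtrsim\Theta$.

If $t\ge t_0+\kappa$ and $\xi\ge1+\kappa/2$, the base of the triangle contains $[R_0-\kappa/2,R_0]$. Hence $\Theta\gtrsim\varepsilon$ and $\bar u\gtrsim\varepsilon t^{-k}$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{bu}}
Suppose that $u$ is a global solution, and put
\[
I(t)=\int(u_t\phi-u\phi_t+cu\phi)\,dx .
\]
In case (S), we take smooth data as in Lemma \ref{front}.

In case (F), the Cauchy data of $\phi$ do not vanish. So we can choose $u_0,u_1\in C_0^\infty$ with $I(t_0)=\varepsilon I_0$ and $I_0>0$. By \eqref{nub} and \eqref{vs}, $2/(p-1)>N-2$, so \eqref{range} holds. For small $\varepsilon$, the local theory gives $\|u\|_{H^1}\lesssim\varepsilon$ on $[t_0,T_1]$. Since $I'=\int|u|^p\phi$, we obtain $I(T_1)=\varepsilon I_0+O(\varepsilon^p)>0$.

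Fix a large number $n$. Let $\eta$ be a smooth positive function with $\eta(s)=1$ for $s\le1$ and $\eta(s)=s^{-n}$ for $s\ge2$. For $R>T_1$ put $\eta_R=\eta(t/R)$ and
\[
f_R=P^*(\eta_R\phi)-\eta_RP^*\phi=2\eta_R'\phi_t+(\eta_R''-c\eta_R')\phi .
\]
Apply Lemma \ref{corr} to $f_R$, with $w=t^\nu\eta_R$ and $\kappa$ small. The function $\phi_R=\eta_R\phi+f_R^\sharp$ equals $\phi$ for $t\le R$. Uniformly in $R$ it satisfies
\[
\phi_R\approx t^\nu\eta_R,\qquad|\partial_t\phi_R|\lesssim t^{-1}b\,\phi_R,\qquad
|P^*\phi_R|\le\eta_R|P^*\phi|+Ct^{\nu-2}b\,\eta_R\mathbf 1_{t\ge R}.
\]

Test the equation on $\{t\ge T_1\}$ with $\phi_R\,\zeta(t/R')^{2p'}$, where $\zeta\in C_0^\infty$ takes values in $[0,1]$ and equals $1$ near $0$. On $\{\xi\ge1\}$, the functions $b$ and $c$ are bounded by fixed powers of $t$. If $n$ is large, Young's inequality shows that the terms containing derivatives of $\zeta$ are bounded by half of the nonlinear term plus a quantity tending to $0$ as $R'\to\infty$. It also shows that the nonlinear term stays bounded. Hence
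\begin{equation}\label{tf}
I(T_1)+\frac12\iint_{t\ge T_1}|u|^p\phi_R\le\iint_{t\ge T_1}|u|\,|P^*\phi_R|<\infty .
\end{equation}

Define
\[
H(R)=\iint_{t\ge T_1}|u|^pt^\nu\min\{1,(R/t)^n\},\qquad RH'(R)=n\iint_{t\ge R}|u|^pt^\nu(R/t)^n .
\]
By H\"older's inequality, the part of the right-hand side of \eqref{tf} that comes from $t^{\nu-2}b\,\eta_R\mathbf 1_{t\ge R}$ is at most $C(RH')^{1/p}B^{1/p'}$, where
\[
B=\iint_{t\ge R,\ \xi\ge1}t^{\nu-2p'}b^{p'}(R/t)^n\lesssim
\begin{cases}R^{-\varsigma}&\text{in case (F)},\\ R^{-\varsigma}\log R&\text{in case (S)}.\end{cases}
\]

In case (F), $P^*\phi=0$. Thus $(I(T_1)+H)^p\lesssim RH'$, with $I(T_1)>0$. This forces $H$ to become infinite at a finite value of $R$, which is a contradiction.

In case (S), the integral $\iint_{\xi\ge1}t^{\nu-(2+\delta)p'}b^{p'}$ converges by \eqref{vs}. So Young's inequality absorbs the term $\eta_R|P^*\phi|$, and we get
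\[
H\le C+C(RH')^{1/p}(\log R)^{1/p'},
\]
with $C$ independent of $R$. Since $N-1+\nu=k+1/p$, we have $N+\nu-kp=(p-1)\varsigma\ge0$. Lemma \ref{front} therefore gives $H\gtrsim\log R$. In the variable $s=\log R$, for large $s$,
\[
\frac{dH}{ds}\gtrsim s^{1-p}H^p\gtrsim H .
\]
So $H$ grows exponentially in $s$. Then $dH/ds\gtrsim H^{(p+1)/2}$, and $H$ again becomes infinite at a finite $R$. This contradiction completes the proof. \qed

\appendix

\section{A weighted estimate for the free wave equation}

Let $X_0$ and $Y_0$ be the norms $X$ and $Y$ with $\lambda=\frac{N-1}2+\gamma$. Put $\Box_N=\Box$ for $N\ge3$ and $\Box_2=\Box+\frac1{4r^2}$. The extra term for $N=2$ is $O(t^{-2})$ for $r\ge t/2$, so it is harmless in Step 1 of the proof of Proposition \ref{lin}.

\begin{lemma}\label{free}
Assume \eqref{par}. Let $w$ be an energy solution of $\Box_Nw=F$ with zero data, supported in $\{\xi\ge1,\ r\ge t/2\}$. Then $\|w\|_{X_0}\lesssim\|F\|_{Y_0}$.
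\end{lemma}

\begin{proof}
Assume $\|F\|_{Y_0}=1$, and put $\psi=r^{(N-1)/2}w$ and $\mathcal F=r^{(N-1)/2}F$. Then $L_+L_-\psi+r^{-2}\mathcal B\psi=\mathcal F$, where
\[
\mathcal B=-\Delta_{\mathbb S^{N-1}}+\tfrac14(N-1)(N-3)_+\ge0 .
\]
Let $\omega_0=\min\{\omega,\frac12\}$, $a=1+2\omega_0\in(1,2]$ and $\xi_+=t+r$. Below, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb S^{N-1})$, and $Q=r^{-2}\langle\mathcal B\psi,\psi\rangle$. A direct computation gives
\begin{multline*}
\langle\mathcal F,\xi_+^aL_+\psi+\xi^aL_-\psi\rangle
=\tfrac12L_-\big(\xi_+^a|L_+\psi|^2+\xi^aQ\big)+\tfrac12L_+\big(\xi^a|L_-\psi|^2+\xi_+^aQ\big)\\
+\Big(\frac{\xi_+^a-\xi^a}r-a\big(\xi_+^{a-1}+\xi^{a-1}\big)\Big)Q .
\end{multline*}
The last term is nonnegative, because $s^{a-1}$ is concave.

Let $\mathcal E(t)^2$ be the supremum, up to time $t$, of the energies $\int(\xi_+^a|L_+\psi|^2+\xi^a|L_-\psi|^2+\xi_+^aQ)\,dr$ and of the fluxes $\int\xi_+^a|L_+\psi|^2dt'$ through the cones $\xi=\mathrm{const}$. Integration of the identity gives
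\[
\mathcal E(t)\lesssim\int\Big(\int\xi_+^a|\mathcal F|^2dt'\Big)^{1/2}d\xi+\int\Big(\int\xi^a|\mathcal F|^2dr\Big)^{1/2}dt' ,
\]
with integrals over $t'\le t$. For $N\ge3$ this holds without the condition $r\ge t/2$, since the boundary terms at $r=0$ cancel.

Let $F_\tau$ be the restriction of $F$ to $\tau\le t'<2\tau$, with $\tau$ dyadic. Since $\omega'<1$, the Cauchy--Schwarz inequality shows that $F_\tau$ contributes $O(\tau^{\omega_0-\gamma})$ to the right-hand side. Moreover $\psi=0$ at $r=0$ and $\omega_0>0$, so the one-dimensional Hardy inequality in $\xi$ gives
\[
\big\|\xi^{\omega_0-\frac12}(|\psi|+\xi|\partial\psi|)\big\|_{L^2(dr)}+t^{\omega_0-\frac12}\big\||\Omega\psi|\big\|_{L^2(dr)}\lesssim\mathcal E(t).
\]
If $\omega\le\frac12$, we sum over $\tau\le t$, using $\gamma<\omega$, and the lemma follows.

Let $\omega>\frac12$, so that $N\ge3$. Let $w_\tau$ be the solution with source $F_\tau$. It suffices to show that its contribution to the norm at time $t$, in $\{r\ge t/2\}$, is $O((\tau/t)^{\omega-\gamma})$. In the region $\xi\le16\tau$ this follows from the estimate above, because $t^{\gamma-\frac12}(\tau/t)^{\omega-\frac12}\tau^{\frac12-\gamma}=(\tau/t)^{\omega-\gamma}$.

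In the region $\xi\ge16\tau$ we use the fundamental solution. Inside the cone it equals $C_N(t^2-r^2)^{-(N-1)/2}$, with $C_N=0$ for odd $N$. Therefore
\[
|w_\tau|+\xi|\partial w_\tau|+|\Omega w_\tau|\lesssim(t\xi)^{-\frac{N-1}2}\|F_\tau\|_{L^1}\lesssim(t\xi)^{-\frac{N-1}2}\tau^{\frac{N-1}2-\gamma}.
\]
Since $\omega<\frac{N-1}2$, the weighted $L^2$ norm of this bound is again $O((\tau/t)^{\omega-\gamma})$.
\end{proof}

\section{Failure of the Strauss exponent for $\beta<-1$}

We prove Theorem \ref{cex}. Write $t$ for $1+t$, so that $c=a(r)t^{-\beta}$ with $a=a_0\langle r\rangle^{-\alpha}$. Suppose that $u$ is global, and let $\psi=r\bar u$. Then $\mathcal L\psi:=\psi_{tt}-\psi_{rr}+c\psi_t\ge0$. We have
\[
\mathcal L=(L_-+c/2)\mathcal T-q,\qquad\mathcal T=L_++c/2,\qquad q=\tfrac14c^2+\tfrac12(c_t-c_r)>0 .
\]
Thus $(\psi,\mathcal T\psi)$ solves a cooperative first order system, and iteration along characteristics gives the following comparison principle. Suppose that $\mathcal Lv\ge0$ in a region, that $v\ge0$ where outgoing characteristics enter it, and that $\mathcal Tv\ge0$ where incoming characteristics enter it. Then $v\ge0$ and $\mathcal Tv\ge0$ throughout the region.

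In particular $\psi\ge\varepsilon\psi_1\ge0$, where $\mathcal L\psi_1=0$ and $\psi_1$ has data $(0,r\bar u_1)$. The function $\psi_1$ is positive along some outgoing characteristic. Since $q>0$, it follows that $\mathcal T\psi_1>0$ on the line $t-r=T_1$ for every large $T_1$.

Choose $0<\delta<\min\{\alpha+\beta-1,\,-1-\beta\}$. Let $\Theta$ be smooth and positive on $(0,\infty)$, equal to $r$ near $0$ and to $1+r^{-\delta}$ for $r\ge1$. For $v=\Theta(r)\exp(nt^{1+\beta})$ we compute
\[
\frac{\mathcal Lv}v\le C_nt^{\beta-1}-\frac{\Theta''}\Theta-n|1+\beta|\,a(r).
\]
Fix $n$ so large that the last two terms add up to at most $-1$ for $r\le1$. For $1\le r\le t$ we have $\Theta''/\Theta\gtrsim t^{-2-\delta}$, and $2+\delta<1-\beta$. Hence $\mathcal Lv\le0$ in $\{t-r\ge T_1\}$ if $T_1$ is large.

On the line $t-r=T_1$, for large $r$,
\[
\frac{\mathcal Tv}v\le-\frac\delta2r^{-1-\delta}+Cr^{-\alpha-\beta}<0 .
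\]
So $\mathcal T(\psi_1-\kappa v)\ge0$ on the whole line for some $\kappa>0$. Both functions vanish at $r=0$, and the comparison principle gives $\psi_1\ge\kappa v$. Thus
\[
\bar u\gtrsim\varepsilon/r\qquad(r\ge1,\ t-r\ge T_1).
\]

Finally let $\varphi=\zeta(t/R,x/R)^{2p'}$, where $\zeta\ge0$ is a nonzero function in $C_0^\infty(\{t/4<r<t/2\})$. On the support of $\varphi$ we have $tc\lesssim1$, so $|P^*\varphi|\lesssim R^{-2}\varphi^{1/p}$. Testing the equation with $\varphi$ gives
\[
\varepsilon^pR^{4-p}\lesssim\iint|u|^p\varphi\lesssim R^{4-2p'} .
\]
Since $p<3$, we have $p<2p'$, and this is impossible for large $R$. \qed

\end{document}
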